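\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=(\arabic*),font=\normalfont}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\m{\mathfrak m}
\DeclareMathOperator{\Gr}{G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\title{Singular quintic del Pezzo threefolds over arbitrary base schemes}
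\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify families of quintic del Pezzo threefolds with arbitrary singularities, cones excepted, over every base scheme. They correspond to ternary symmetric bilinear forms of any rank equipped with a resolvent. The form alone classifies the families whose fibers have at most one node. For a generically smooth family, the resolvent is a ring acting on the discriminant module of the form. This extends the classification of smooth families by Ito, Kanemitsu, Takamatsu and Tanaka, and we prove that their correspondence does not extend across any cone. As applications, we classify singular quintic del Pezzo threefolds over all fields and over the integers.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{quintic del Pezzo threefold} over an algebraically closed field we mean an integral threefold which embeds in $\P^6$ as a non-degenerate subvariety of degree five with Gorenstein homogeneous coordinate ring. We impose no condition on its singularities. The smooth ones are the Fano threefolds of index two and degree five. Over $\C$ they have two classical descriptions \cite{Fuj90,Muk92}: as linear sections of a Grassmannian, governed by a net of quinary alternating forms, and as varieties of sums of powers, governed by a ternary form.

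Ito, Kanemitsu, Takamatsu and Tanaka proved that smooth families over any scheme are classified by nets of constant rank four, and also by non-degenerate ternary symmetric bilinear forms \cite[Theorem 1.2]{IKTT}. See \cite{Kuz25} for the description by nets in characteristic zero. They pose the singular case as a problem, and suggest that a solution would be an analogue of Bhargava's parametrization of quintic rings \cite[Remark 1.9(2)]{IKTT}.

The earlier results on the singular case that we know of concern fields. Over algebraically closed fields, singular del Pezzo varieties were studied by Fujita \cite{Fuj86,Fuj90}. In characteristic zero, the terminal quintic threefolds have at most three nodes and are determined by the number of nodes \cite[Corollary 8.7]{Pro13}; see also \cite[Theorem 7.1]{KP} and \cite{Xie}. Dubouloz, Kishimoto and Montero classified those with three nodes over non-closed fields of characteristic zero \cite[Theorem 2]{DKM}.

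In this paper we solve the problem for all quintic del Pezzo threefolds that are not cones. Our results fall into three groups.
\begin{enumerate}
\item \textbf{(Classification theorem)} Over any scheme, families of such threefolds are classified by ternary symmetric bilinear forms with a resolvent. The exclusion of cones is necessary (Theorems \ref{thm:main}--\ref{thm:sharp}).
\item \textbf{(Geometric applications)} We determine the singular loci, and we list the isomorphism classes over every field (Theorems \ref{thm:sing} and \ref{thm:fields}).
\item \textbf{(Arithmetic applications)} We describe the integral models of the smooth threefolds, and the integral orbits of triples of quinary alternating forms (Section \ref{sec:arith}).
\end{enumerate}

\subsection{Classification of $V_5$-schemes with singularities}

In \cite{IKTT} the terms $V_5$-variety and $V_5$-scheme include smoothness. Here they do not.

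\begin{defn}
Let $B$ be a scheme.
\begin{enumerate}
\item A \emph{$V_5$-variety} over an algebraically closed field is a quintic del Pezzo threefold which is not a cone. A \emph{$V_5$-scheme} over $B$ is a flat projective $B$-scheme of finite presentation whose geometric fibers are $V_5$-varieties.
\item A \emph{net} is a linear map $\nu\colon\wedge^2U\to N$, where $U$ and $N$ are locally free of ranks $5$ and $3$. Let $Z_\nu\subset\P(N)$ be the scheme of members of the net of rank at most two. The net is \emph{admissible} if $\nu$ is surjective and $Z_\nu$ is finite over $B$.
\item A \emph{ternary form} is a symmetric bilinear map $b\colon M\times M\to L$, where $M$ and $L$ are locally free of ranks $3$ and $1$. It may be degenerate or zero. We put $M^*=\mathcal Hom(M,L)$ and regard $b$ as a map $M\to M^*$. Its cokernel $C$ is the \emph{discriminant module}.
\end{enumerate}
A line bundle $J$ twists $(U,N)$ into $(U\otimes J,N\otimes J^2)$ and $(M,L)$ into $(M\otimes J,L\otimes J^2)$. A \emph{similarity} is an isomorphism onto a twist, taken modulo isomorphisms of $J$.
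\end{defn}

A \emph{resolvent} of $b$ is a locally free sheaf of rank six which acts on $M^*$ by self-adjoint operators, together with a bracket that divides their commutators by $b$. The axioms are in Definition \ref{def:res}. The operators of a resolvent induce a commutative algebra $A\subset\mathcal End(C)$, over which $C$ is an invertible module.

\begin{thm}[Classification theorem]\label{thm:main}
For every scheme $B$, the following groupoids are equivalent, compatibly with base change:
\begin{itemize}
\item $V_5$-schemes over $B$, with isomorphisms;
\item admissible nets over $B$, with similarities;
\item ternary forms over $B$ equipped with a resolvent whose bracket is surjective, with similarities.
\end{itemize}
Under these equivalences $Z_\nu=\Spec A$. The smooth $V_5$-schemes correspond to the non-degenerate forms, and for them the correspondence is that of \cite{IKTT}.
\end{thm}

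As for Bhargava's sextic resolvents \cite{Bha08}, an alternating map is part of the data of a resolvent. In the two most useful cases, however, the resolvent reduces to something much simpler. To state the second case, suppose that $\det b$ is \emph{regular}, that is, locally not a zero divisor, and let $\Delta$ be its divisor. Then $b^{-1}$ induces the discriminant pairing $C\times C\to L(\Delta)/L$. A \emph{multiplication} on $C$ is a commutative $\cO_B$-subalgebra $A\subset\mathcal End(C)$, consisting of operators self-adjoint for this pairing, such that $C$ is an invertible $A$-module. The surjection $M^*\to C$ embeds $\Spec A$ in $\P(M^*)$. We call $A$ \emph{lci} if $\Spec A$ is locally cut out there by three equations.

\begin{thm}\label{thm:simple}
Let $B$ be a scheme. Theorem \ref{thm:main} restricts to the following equivalences.
\begin{enumerate}
\item The $V_5$-schemes whose geometric fibers have at most one singular point correspond to the ternary forms of rank at least two at every point of $B$, with no further data.
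\item The $V_5$-schemes which are smooth over a schematically dense open subset of $B$ correspond to the pairs $(b,A)$, where $\det b$ is regular and $A$ is an lci multiplication on the discriminant module of $b$.
\end{enumerate}
\end{thm}

The ranges of Theorems \ref{thm:main} and \ref{thm:simple}(1) cannot be enlarged.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item A $V_5$-variety with more than one singular point has a non-trivial automorphism which induces the identity on its form.
\item Let $\mathcal U$ be an open substack of the stack over $\Z$ of flat projective families of quintic del Pezzo threefolds. If $\mathcal U$ contains a cone, then no morphism from $\mathcal U$ to the stack of ternary forms up to similarity agrees on smooth families with the correspondence of \cite{IKTT}.
\end{enumerate}
\end{thm}

\subsection{Geometric applications}

\begin{thm}\label{thm:sing}
Let $Y$ be a $V_5$-variety over an algebraically closed field, with form $b$ and algebra $A$. Then $\dim A$ is the corank of $b$. The singular locus of $Y$ is a disjoint union of linear spaces, one of dimension $\dim\m/\m^2$ for each maximal ideal $\m$ of $A$. Every isolated singular point is a node.
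\end{thm}

\begin{thm}\label{thm:fields}
Let $k$ be any field. The isomorphism classes of $V_5$-schemes over $k$ are in bijection with the pairs consisting of
\begin{itemize}
\item an isomorphism class of commutative $k$-algebras $A$ of dimension $r$, where $0\le r\le3$, and
\item a similarity class of non-degenerate symmetric bilinear forms of rank $3-r$ over $k$.
\end{itemize}
\end{thm}

For algebraically closed $k$ the singular loci are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
0&k&k^2&k^3&k[u]/(u^2)&k\times k[u]/(u^2)&k[u]/(u^3)&k[u,v]/(u,v)^2\\\hline
\emptyset&\text{node}&2\text{ nodes}&3\text{ nodes}&\text{line}&\text{node and line}&\text{line}&\text{plane}
\end{array}
\]
Thus there are eight $V_5$-varieties in characteristic different from two. In characteristic two there are nine: a binary form may be alternating or not, so there are two different threefolds with one node.

\subsection{Arithmetic applications}

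\begin{thm}\label{thm:Z}
The isomorphism classes of $V_5$-schemes over $\Z$ with smooth generic fiber are in bijection with the isometry classes of pairs $(M,A)$. Here $M$ is an integral lattice of rank three and positive determinant, and $A$ is a multiplication on its discriminant group which is a locally complete intersection ring. Every such lattice occurs, and each determinant occurs for finitely many classes. A lattice with cyclic discriminant group occurs exactly once.
\end{thm}

Determinant one gives the two smooth $V_5$-schemes over $\Z$ of \cite{IKTT}. We also show that a smooth quintic del Pezzo threefold over the fraction field of a Dedekind domain has a model with at most one node in each fiber (Proposition \ref{prop:models}). Theorem \ref{thm:orbits} classifies all nets with regular determinant, with no condition on the fibers.

\subsection{Remarks on the proofs}

The passage from $V_5$-schemes to nets uses the conormal bundle, as in \cite{Muk95} and \cite[Section 2]{IKTT}. The relation between singular points and members of rank two is known for nodal threefolds \cite{KP,Xie}.

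The main step is the passage from nets to forms. In \cite{IKTT} the form is the cokernel of a Pfaffian map, and this cokernel is no longer a line bundle when a fiber has two nodes. We recover the form instead from the action of the net on $M^*$. Up to a constant, the result is the covariant of degree five of Gyoja and Ochiai \cite{Gyo90,Och97}, which appears as the matrix $P'$ in \cite[Section 3]{IKTT}. Our bracket extends the construction of a net from a non-degenerate form in \cite{Muk92,IKTT}. As in \cite{Bha08,IKTT}, we verify universal identities on a dense orbit. No computer calculation is needed.

\subsection{Organization of the paper}

Section \ref{sec:prelim} identifies $V_5$-schemes with admissible nets. Section \ref{sec:corr} introduces resolvents and proves Theorems \ref{thm:main} and \ref{thm:sing}. In Section \ref{sec:res} we determine the resolvents of a given form and prove Theorems \ref{thm:simple}, \ref{thm:fields} and \ref{thm:sharp}(1). Section \ref{sec:arith} contains the arithmetic applications. Section \ref{sec:cones} treats cones.

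\subsection*{Notations and conventions}
\begin{itemize}
\item $\P(N)$ parametrizes rank one quotients of $N$, or equivalently line subbundles of $N^\vee$. The scheme $\Gr(2,U)$ parametrizes rank two subbundles of $U$.
\item $\Gamma^2M\subset M\otimes M$ is the sheaf of symmetric tensors, and $m^2=m\otimes m$. A transpose is written $a^t$. In local computations, line bundles on $B$ are trivialized.
\item A node is a singularity formally isomorphic to $y_1y_2-y_3y_4=0$.
\item For a net $\nu$ and $m\in N^\vee$, we write $\nu_m$ for the corresponding alternating form on $U$. Its five signed Pfaffians form a vector $\pf(m^2)\in\wedge^4U^\vee=U\otimes(\det U)^{-1}$, quadratic in $m$. This vector lies in the kernel of $\nu_m$, and generates the kernel wherever it does not vanish. The scheme $Z_\nu$ is defined by $\pf(m^2)=0$.
\item $Y_\nu\subset\Gr(2,U)$ is the scheme of subbundles isotropic for $\nu$.
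\end{itemize}

\section{Preliminaries on $V_5$-varieties}\label{sec:prelim}

\subsection{Linear sections of the Grassmannian}

In this subsection $k$ is algebraically closed. We begin with a case of Kronecker's normal form.

\begin{lem}\label{lem:pencil}
Let $\nu_0,\nu_1$ be alternating forms on $U=k^5$ such that $s\nu_0+t\nu_1$ has rank four for all $(s,t)\ne0$. Write its Pfaffian vector as $s^2v_0+stv_1+t^2v_2$. Then the $v_i$ span a three-dimensional space $U_3$. There is a basis $f,g$ of $(U/U_3)^\vee$ such that, for $v=\sum c_iv_i$,
\[
\nu_0(v,\cdot)=-c_1f-c_2g,\qquad \nu_1(v,\cdot)=c_0f+c_1g.
\]
\end{lem}

\begin{proof}
On $\P^1$ we have an exact sequence
\[
0\to\cO(-3)\to U\otimes\cO(-1)\to U^\vee\otimes\cO\to\cO(2)\to0.
\]
A quotient of $U\otimes\cO(-1)$ has no $H^1$. Hence $U^\vee\to H^0(\cO(2))$ is surjective, so the $v_i$ are independent. The Pfaffian vector lies in the kernel of $s\nu_0+t\nu_1$, which gives
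\[
\nu_0(v_0,\cdot)=\nu_1(v_2,\cdot)=0,\quad f:=\nu_1(v_0,\cdot)=-\nu_0(v_1,\cdot),\quad g:=\nu_1(v_1,\cdot)=-\nu_0(v_2,\cdot).
\]
These relations show that $f$ and $g$ vanish on $U_3$. They are independent because $\ker\nu_0=kv_0$.
\end{proof}

\begin{prop}\label{prop:section}
\begin{enumerate}
\item If $\nu$ is an admissible net over $k$, then $Y_\nu$ is a $V_5$-variety with hypersurface singularities. Its singular locus is a disjoint union of linear spaces $\Pi_m$, for $m\in Z_\nu$, with $\dim\Pi_m=\dim T_mZ_\nu$. If $T_mZ_\nu=0$, then $\Pi_m$ is a node.
\item Every $V_5$-variety $Y\subset\P^6$ is projectively equivalent to $Y_\nu$ for an admissible net $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) At $[W]\in Y_\nu$, the differential of the three equations is a map $\Hom(W,U/W)\to N$. It fails to be surjective exactly when $W\subset K_m:=\ker\nu_m$ for some $m\ne0$. In that case $m\in Z_\nu$ and $\dim K_m=3$. The point $m$ is unique, since otherwise $Z_\nu$ would contain a line. So the differential always has rank at least two.

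The restriction map $N^\vee/km\to\wedge^2K_m^\vee$ has kernel $T_mZ_\nu$. Its image cuts out $\Pi_m:=Y_\nu\cap\Gr(2,K_m)$ in the plane $\Gr(2,K_m)$. Thus $\Pi_m$ is a linear space of dimension $\dim T_mZ_\nu\le2$. Every component of $Y_\nu$ has dimension at least three, so it contains points where the differential is surjective. Therefore $Y_\nu$ is a reduced Cohen--Macaulay scheme of pure dimension three, singular exactly along the $\Pi_m$. It is a proper linear section of $\Gr(2,U)$, so it is non-degenerate in $\P^6$, of degree five and arithmetically Gorenstein. Its tangent spaces have dimension at most four, so it is not a cone.

Suppose that $T_mZ_\nu=0$ and $\Pi_m=[W]$. Choose a basis $u_1,\dots,u_5$ with $W=\langle u_1,u_2\rangle$ and $K_m=\langle u_1,u_2,u_3\rangle$. Use the chart of planes spanned by $u_i+s_iu_3+y_{i1}u_4+y_{i2}u_5$ for $i=1,2$. The equation $\nu_m=0$ reads $y_{11}y_{22}-y_{12}y_{21}=0$. The other two equations are transverse on $\Gr(2,K_m)$, so they can be solved formally for $s_1,s_2$. Hence $[W]$ is a node.

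It remains to prove irreducibility. Choose a pencil in the net which misses $Z_\nu$. It defines a smooth fourfold $X\subset\Gr(2,U)$, and we use the notation of Lemma \ref{lem:pencil}. Let $D\subset X$ be the hyperplane section $f\wedge g=0$, consisting of the planes that meet $U_3$. The planes complementary to $U_3$ form an $\A^6$. On it the pencil gives two independent affine linear equations, so $X\setminus D\simeq\A^4$.

A plane in $D$ either lies in $U_3$, or is $\langle v,a\rangle$ with $v\in U_3$ and $a\notin U_3$. In the latter case $(c_0:c_1:c_2)=(g(a)^2:-f(a)g(a):f(a)^2)$, so these planes form an $\A^2$-bundle over $\P^1$. As $D$ has pure dimension three, it is irreducible. Moreover $D=Y_{\nu'}$ for the net
\begin{equation}\label{eq:nonnormal}
\nu'=(\nu_0,\nu_1,f\wedge g).
\end{equation}
This net is admissible, since $Z_{\nu'}$ misses a line. So $D$ is reduced by the argument above. It follows that the hyperplane class generates the divisor class group of $X$. Hence every hyperplane section of $X$, and in particular $Y_\nu$, is a prime divisor.

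(2) The coordinate ring of $Y$ is Gorenstein of codimension three with $h$-vector $(1,3,1)$. Its minimal resolution is self-dual, so its ideal is generated by five quadrics with five linear syzygies. By the Buchsbaum--Eisenbud theorem \cite[Theorem 2.1]{BE}, these quadrics are the Pfaffians of an alternating $5\times5$ matrix of linear forms. In other words, $Y$ is the inverse image of $\Gr(2,U)$ under a linear map
\begin{equation}\label{eq:Phi}
\Phi\colon k^7\to\wedge^2U.
\end{equation}
Since $Y$ is not a cone, $\Phi$ is injective. So $Y=Y_\nu$, where $\nu$ is the projection to $\coker\Phi$.

Suppose that $Z_\nu$ contains a curve. If it contains a line, the net contains a pencil $\ell\wedge\langle\ell_1,\ell_2\rangle$ for linear forms $\ell,\ell_1,\ell_2$. Then $Y$ contains a hyperplane section of the four-dimensional quadric $\Gr(2,\ker\ell)$. If $Z_\nu$ contains no line, then $\pf(m^2)=q(m)u$ for an irreducible conic $q$ and a vector $u\ne0$. Then $u$ lies in every $\ker\nu_m$, and $Y$ contains the $\P^3$ of planes through $u$. Both are impossible for an integral threefold of degree five.
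\end{proof}

\begin{lem}\label{lem:pic}
The Picard group of a quintic del Pezzo threefold $Y$ is torsion-free. In particular, $\cO_Y(1)$ is the only square root of $\omega_Y^{-1}$.
\end{lem}

\begin{proof}
The $h$-vector gives $\omega_Y=\cO_Y(-2)$ and $\chi(\cO_Y)=1$. A general hyperplane section $X$ is integral, with $\omega_X=\cO_X(-1)$, $\chi(\cO_X)=1$ and $H^1(\cO_X(n))=0$ for all $n$. Let $T$ be a torsion line bundle on $Y$. Then $\chi(T|_X)=1$, and $H^2(T|_X)=0$ by duality. So $T|_X$ has a non-zero section and is trivial. Consequently $H^2(T(n-1))\to H^2(T(n))$ is injective for all $n$, and $H^2(T)=0$ by Serre vanishing. Now $\chi(T)=1$ gives $H^0(T)\ne0$, so $T$ is trivial.
\end{proof}

\subsection{Families}

\begin{prop}\label{prop:family}
For every scheme $B$, the functor $\nu\mapsto Y_\nu$ is an equivalence from admissible nets, with similarities, to $V_5$-schemes over $B$.
\end{prop}

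\begin{proof}
Let $\nu$ be admissible. Then $Y_\nu$ is locally cut out by three equations and has three-dimensional fibers. So it is flat, and it is a $V_5$-scheme by Proposition \ref{prop:section}.

It lies in the $\P^6$-bundle of lines in $\ker\nu$. Let $I$ be its ideal there and $\cW$ the tautological subbundle. The Pl\"ucker quadrics identify the direct image of $I(2)$ with $\wedge^4U^\vee=U\otimes(\det U)^{-1}$. Their differential at $w\wedge w'$ is $\eta\mapsto w\wedge w'\wedge\eta$. Hence evaluation gives an exact sequence on $Y_\nu$:
\begin{equation}\label{eq:conormal}
0\to\cW\otimes(\det U)^{-1}\to U\otimes(\det U)^{-1}\otimes\cO_{Y_\nu}\to(I/I^2)(2)\to0.
\end{equation}

Conversely, let $\pi\colon Y\to B$ be a $V_5$-scheme. The Picard scheme exists \cite[8.2, Theorem 1]{BLR}. It is \'etale over $B$, because $H^1(\cO)=H^2(\cO)=0$ on the fibers. By Lemma \ref{lem:pic}, the \'etale $B$-scheme of square roots of $\omega_{Y/B}^{-1}$ has one point in each geometric fiber, so it equals $B$. Thus a square root $H$ exists \'etale locally and is unique up to twist. The line bundle $H^7\otimes\omega_{Y/B}^3\otimes\pi^*(\det\pi_*H)^{-1}$ has the same class as $H$ and is canonically independent of the choice. It therefore descends, and we may take $H$ to be defined on $Y$.

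By cohomology and base change, $H$ embeds $Y$ in the $\P^6$-bundle $\P(\pi_*H)$. With $I$ the ideal of $Y$, the sheaf $F=\pi_*I(2)$ is locally free of rank five. The fibers are local complete intersections, so $I/I^2$ is locally free of rank three. Both sheaves commute with base change. By Proposition \ref{prop:section}(2) and \eqref{eq:conormal}, the map $\pi^*F\to(I/I^2)(2)$ is surjective. Its kernel $\cW$ defines a morphism $j\colon Y\to\Gr(2,F)$, which on each geometric fiber is the inclusion of a linear section.

The map $\wedge^2F^\vee\to\pi_*(\det\cW^\vee)$ is therefore surjective, with a kernel of rank three. Dualizing the inclusion of this kernel gives an admissible net $\nu$, and $j$ factors through $Y_\nu$. The morphism $Y\to Y_\nu$ of flat $B$-schemes is an isomorphism on fibers, hence an isomorphism.

This construction is functorial, and a change of $H$ only twists the net. By \eqref{eq:conormal}, it returns a canonical twist of $\nu$ when applied to $Y_\nu$.
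\end{proof}

\section{$V_5$-schemes, nets, and forms with a resolvent}\label{sec:corr}

\subsection{Statement of the correspondence}

Let $(M,L,b)$ be a ternary form. We write
\[
S=\Gamma^2M\otimes L^{-1},\qquad \Lambda=\wedge^2M\otimes L^{-1}
\]
for the sheaves of symmetric and of alternating maps $M^*\to M$. An endomorphism $a$ of $M^*$ is \emph{self-adjoint} if $ab=ba^t$. For a nowhere vanishing section $x$ of $M^*$, put
\[
M_x=\ker x\subset M,\qquad S_x=\{h\in S\mid hx=0\}=\Gamma^2M_x\otimes L^{-1}.
\]
The map $S\to M$, $h\mapsto hx$, is surjective with kernel $S_x$.

\begin{defn}\label{def:res}
A \emph{resolvent} of $b$ is a locally free sheaf $E$ of rank six, with a section $1$ and linear maps
\[
\iota\colon S\to E,\qquad\rho\colon E\to\mathcal End(M^*),\qquad\nu\colon\wedge^2E\to\Lambda,
\]
subject to the following conditions for all local sections $a,a'\in E$ and $h\in S$.
\begin{enumerate}[label=(R\arabic*)]
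\item $\rho(1)=\id$, $\rho(\iota h)=bh$, and $\rho(a)$ is self-adjoint.
\item $\nu(1,a)=0$, $\nu(\iota h,a)=h\rho(a)-\rho(a)^th$, and $b\,\nu(a,a')=[\rho(a),\rho(a')]$.
\item \'Etale locally on $B$, there is a nowhere vanishing $x\in M^*$ such that
\[
0\to S_x\xrightarrow{\ \iota\ }E\xrightarrow{a\mapsto\rho(a)x}M^*\to0
\]
is exact.
\end{enumerate}
We call $\nu$ the \emph{bracket} and $x$ a \emph{generator}. The \emph{associated net} is the induced map $\nu\colon\wedge^2U\to\Lambda$, where $U=E/\cO\cdot1$.
\end{defn}

The definition is stable under base change. Twisting $b$ does not change $S$, $\Lambda$ or $\mathcal End(M^*)$, so similarities act on resolvents.

\begin{ex}\label{ex:smooth}
If $b$ is non-degenerate, take $E=S$, $\iota=\id$, $1=b^{-1}$, $\rho(h)=bh$ and $\nu(h,h')=hbh'-h'bh$. The associated net is the one attached in \cite[Construction 3.10]{IKTT} to the form $b^{-1}$ on $M^*$, which is canonically similar to $b$.
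\end{ex}

\begin{thm}\label{thm:corr}
For every scheme $B$, passing to the associated net is an equivalence from ternary forms with a resolvent to nets with $Z_\nu$ finite over $B$. On both sides the morphisms are similarities.
\end{thm}

It is convenient to remove the twists. Twisting by $L\otimes(\det M)^{-1}$ canonically identifies $L$ with $\det M$. Twisting a net by $\det U\otimes(\det N)^{-1}$ produces a canonical isomorphism $\delta\colon\det U\simeq\det N$. We call such forms and nets \emph{normalized}. Similarities then become isomorphisms that respect these identifications.

For a normalized form we have $\Lambda=M^\vee$, through the pairing $(\theta,m)\mapsto\theta\wedge m$. For a normalized net we put $M=N^\vee$ and $L=\det M$, and define $M^*$, $S$ and $\Lambda=N$ as above. By means of $\delta$, the Pfaffian vector becomes a linear map
\[
\pf\colon S\to U.
\]

\subsection{From resolvents to nets}

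Fix a normalized form with a resolvent, and let $\bar\iota\colon S\to U$ be induced by $\iota$. Two consequences of (R2) will be used repeatedly. For $m\in M$ and $h\in S_x$,
\begin{equation}\label{eq:two}
\nu(\iota(m^2),a)=m\wedge\rho(a)^tm,\qquad\nu(\iota h,a)x=h\rho(a)x.
\end{equation}
For $\theta\in\Lambda$ and $m\in M_x$ we have $\theta x\in M_x$ and $\theta\wedge m=\pm(\theta x)\wedge m$, where $\det M_x\simeq\det M$ via $x$. Hence
\begin{equation}\label{eq:pencil}
\nu_m(\iota h,a)=\pm\,(h\rho(a)x)\wedge m\qquad(m\in M_x,\ h\in S_x).
\end{equation}

\begin{lem}\label{lem:faithful}
If $e\in E$ satisfies $\rho(e)=0$ and $\nu(e,\cdot)=0$, then $e=0$.
\end{lem}

\begin{proof}
By (R3), $e=\iota h$ with $h\in S_x$. By \eqref{eq:two}, $h$ kills $\rho(E)x=M^*$.
\end{proof}

\begin{lem}\label{lem:delta}
The scheme $Z_\nu$ is finite over $B$. There is a unique normalization $\delta$ of the associated net for which $\bar\iota=\pf$.
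\end{lem}

\begin{proof}
By uniqueness we may work \'etale locally and choose a generator $x$. Consider a geometric fiber and a non-zero $m\in M_x$. By (R3), $\bar\iota(S_x)$ has dimension three and $U/\bar\iota(S_x)\simeq M^*/kx=M_x^\vee$. By \eqref{eq:pencil}, $\bar\iota(S_x)$ is isotropic for $\nu_m$, and its pairing with the quotient has rank two. So $\nu_m$ has rank four. Thus each fiber of $Z_\nu$ misses a line, and $Z_\nu$ is finite.

Choose any $\delta$, and let $m$ be the tautological vector on $\P(N)$. By \eqref{eq:two}, $\bar\iota(m^2)$ lies in the kernel of $\nu_m$. Hence $\bar\iota(m^2)=\lambda\pf(m^2)$ for a function $\lambda$ on $\P(N)\setminus Z_\nu$. On a smooth $B$-scheme, functions extend uniquely across closed subsets of fiberwise codimension at least two \cite[19.9.8]{EGA}. So $\lambda$ comes from $B$, and $\bar\iota=\lambda\pf$. Since $\bar\iota$ is non-zero on every fiber, $\lambda$ is a unit. Exactly one rescaling of $\delta$ makes $\lambda=1$.
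\end{proof}

\begin{prop}\label{prop:A}
The image $A$ of $E$ in $\mathcal End(C)$ is a commutative algebra, and $C$ is an invertible $A$-module. The formation of $A$ commutes with base change, and $Z_\nu=\Spec A$ in $\P(M^*)=\P(N)$.
\end{prop}

\begin{proof}
Self-adjoint operators preserve $bM$, so $E$ acts on $C$. The induced operators commute by (R2), and $Ax=C$ for a generator $x$. Let $A'$ be the commutative algebra generated by $A$. An element of $A'$ which kills $x$ kills $C$. So $A'\to C$, $a\mapsto ax$, is injective, while its restriction to $A$ is surjective. Hence $A=A'\simeq C$. This proves all but the last assertion.

After any base change, let $m\in M$ be nowhere vanishing. It is a point of $\Spec A$ if and only if the quotient $m\colon M^*\to L$ factors through $C$ and is a quotient of $A$-modules. This means
\begin{equation}\label{eq:eigen}
bm=0\quad\text{and}\quad m\wedge\rho(a)^tm=0\ \text{ for all }a\in E.
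\end{equation}
By Lemma \ref{lem:delta}, $m$ is a point of $Z_\nu$ if and only if $\iota(m^2)=\lambda\cdot1$ for some $\lambda$. In that case $(bm)m^t=\lambda\id$. Evaluating on the rank two kernel of $m$ gives $\lambda=0$. So $bm=0$ and $\iota(m^2)=0$, and \eqref{eq:two} gives \eqref{eq:eigen}. Conversely, \eqref{eq:eigen} implies $\iota(m^2)=0$ by \eqref{eq:two} and Lemma \ref{lem:faithful}.
\end{proof}

\subsection{From nets to forms}

The next proposition holds for all nets, including those which are not surjective or have infinite $Z_\nu$.

\begin{prop}\label{prop:cov}
Let $(U,N,\nu,\delta)$ be a normalized net over $B$. There are a unique linear map $\bar\rho\colon U\to\mathcal End(M^*)/\cO$ and a unique symmetric map $b\colon M\to M^*$ such that
\begin{equation}\label{eq:cov}
\nu(\pf h,u)=h\bar\rho(u)-\bar\rho(u)^th,\qquad\bar\rho(\pf h)\equiv bh\pmod{\cO}
\end{equation}
for all $h\in S$ and $u\in U$. Moreover, $\bar\rho(u)$ is self-adjoint for $b$, and
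\[
[\bar\rho(u),\bar\rho(u')]=b\,\nu(u,u').
\]
\end{prop}

\begin{proof}
By uniqueness the question is local. Choose bases compatible with $\delta$. Consider the following two maps of finite free $\Z$-modules, where $b$ runs over symmetric matrices:
\[
\alpha\colon a\bmod\Z\ \mapsto\ (h\mapsto ha-a^th),\qquad\beta\colon b\ \mapsto\ (h\mapsto bh\bmod\Z).
\]
Both are injective over every field. Indeed, if $\alpha(a)=0$, then $m\wedge a^tm=0$ for all $m$, so $a$ is scalar. If $\beta(b)=0$, then each $(bm)m^t$ is a scalar matrix of rank at most one, so $b=0$. Therefore $\alpha$ and $\beta$ have left inverses over $\Z$.

This proves uniqueness. Applying the left inverses to the left-hand sides of \eqref{eq:cov} also gives candidates for $\bar\rho$ and $b$. Their entries are polynomials over $\Z$ in the thirty entries of $\nu$. All remaining assertions are now polynomial identities over $\Z$. It suffices to check them on a Zariski dense set of complex nets.

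Let $\nu^\circ$ be the net of Example \ref{ex:smooth} for the identity matrix, normalized by Lemma \ref{lem:delta}. It satisfies the proposition by (R1) and (R2). It has constant rank four by Proposition \ref{prop:A}. The complex nets of constant rank four form an open set, and they are all isomorphic. This fact is classical; it is the case $B=\Spec\C$ of \cite[Theorem 1.2]{IKTT}, and see also \cite{SK77}. The automorphism $(\lambda,\lambda^2)$ of $(U,N)$ rescales $\delta$ by $\lambda$, so these nets are also isomorphic as normalized nets. Hence all of them satisfy the proposition.
\end{proof}

Given a normalized net, put
\begin{equation}\label{eq:E}
E=U\times_{\mathcal End(M^*)/\cO}\mathcal End(M^*),\qquad1=(0,\id),\qquad\iota(h)=(\pf h,bh).
\end{equation}
Let $\rho$ be the second projection, and pull back $\nu$ by the first. Then $E$ is locally free of rank six, and (R1) and (R2) hold by Proposition \ref{prop:cov}.

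\begin{lem}\label{lem:gen}
Let $x\in M^*$ be nowhere vanishing, and suppose that the line $x=0$ in $\P(N)$ is disjoint from $Z_\nu$. Then the sequence in (R3) is exact.
\end{lem}

\begin{proof}
It is a complex of locally free sheaves of ranks $3,6,3$, so we may work over an algebraically closed field. The pencil $M_x$ has constant rank four. By Lemma \ref{lem:pencil}, $\pf$ maps $S_x$ isomorphically onto $U_3$. Thus $\iota$ is injective on $S_x$. The same lemma shows that only the elements of $U_3$ are orthogonal to $U_3$ for the whole pencil. Formula \eqref{eq:pencil} uses only (R2), and it shows that the kernel of
\[
U\to M^*/kx,\qquad u\mapsto\bar\rho(u)x,
\]
lies in $U_3$. So this map is surjective. Since $\rho(1)x=x$, the map $E\to M^*$ is surjective too.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Lemma \ref{lem:delta} attaches a normalized net with finite $Z_\nu$ to a normalized form with a resolvent. Conversely, if $Z_\nu$ is finite, then \'etale locally some line misses it. By Lemma \ref{lem:gen}, \eqref{eq:E} is then a resolvent. Both constructions are functorial and commute with base change.

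If we start with a net, we recover $(U,N,\nu)$ by construction and $\delta$ by Lemma \ref{lem:delta}. If we start with a resolvent, then $b$ and $\rho\bmod\cO$ satisfy \eqref{eq:cov}, because $\bar\iota=\pf$. So they are recovered by the uniqueness in Proposition \ref{prop:cov}. Finally, $\rho(1)=\id$ identifies $E$ with the fiber product \eqref{eq:E}, compatibly with all the data.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sing}]
The equivalences follow from Proposition \ref{prop:family} and Theorem \ref{thm:corr}. By Proposition \ref{prop:A}, $Z_\nu=\Spec A$, and over a field $\dim A=\dim C$ is the corank of $b$. Theorem \ref{thm:sing} now follows from Proposition \ref{prop:section}(1). In particular, a fiber is smooth exactly when $b$ is non-degenerate on it. In that case (R3) shows that $\iota$ is surjective, hence an isomorphism. The resolvent is then that of Example \ref{ex:smooth}, which gives the correspondence of \cite{IKTT}.
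\end{proof}

\begin{rem}\label{rem:gen}
By Proposition \ref{prop:A} and Lemma \ref{lem:gen}, every nowhere vanishing $x\in M^*$ which generates the $A$-module $C$ is a generator of the resolvent. Since $A$ is finite over $\cO_B$, such an $x$ exists Zariski locally.
\end{rem}

\section{The resolvents of a given form}\label{sec:res}

We first determine when the bracket is surjective.

\begin{lem}\label{lem:surj}
Let $b$ be a ternary form with a resolvent.
\begin{enumerate}
\item If the bracket is not surjective at a geometric point $\Spec k\to B$, then $A\otimes k\simeq k[u,v]/(u,v)^2$.
\item If $\det b$ is regular, then the bracket is surjective if and only if the ideal of $Z_\nu\subset\P(N)$ is locally generated by three elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\nu_m=0$ for some $m\ne0$, the Pfaffians vanish to order two at $m$. So $T_mZ_\nu$ has dimension two, while $Z_\nu$ has length at most three.

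(2) If $\nu$ is surjective, then $Z_\nu$ is the inverse image of the Grassmannian, which is smooth of codimension three in $\P^9$. So three equations suffice locally.

Conversely, suppose that $\nu_m$ vanishes at a point $z$ of $\P(N)$. In an affine chart containing $Z_\nu$, the ideal of $Z_\nu$ contains a monic polynomial in each of the two coordinates. It also contains $\det b$, which kills $C\simeq A$. These three elements form a regular sequence. The Pfaffian complex
\[
0\to\cO\to\cO^5\xrightarrow{\nu_m}\cO^5\to\cO
\]
has length three and is split exact off $Z_\nu$. By the acyclicity lemma it resolves $\cO_{Z_\nu}$ (compare \cite{BE}). It is minimal at $z$, so the ideal needs five generators there.
\end{proof}

\subsection{Forms of rank at least two}

\begin{prop}\label{prop:rank2}
If $b$ has rank at least two at every point of $B$, then it has a resolvent, unique up to a unique isomorphism. Its bracket is surjective.
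\end{prop}

\begin{proof}
We may work locally. The adjugate matrix $\adj b\in S$ vanishes nowhere, so
\[
E_0=(\cO\oplus S)/\cO\cdot(-\det b,\adj b)
\]
is locally free of rank six. Define
\[
1=(1,0),\quad\iota h=(0,h),\quad\rho(\lambda,h)=\lambda+bh,\quad\nu((\lambda,h),(\lambda',h'))=hbh'-h'bh.
\]
These maps are well defined and satisfy (R1) and (R2).

The module $C$ is locally cyclic. Choose a nowhere vanishing $x\in M^*$ which generates it. Then $\rho(E_0)x=\cO x+bM=M^*$. If $\iota$ were not injective on $S_x$ in some fiber, we would have $\det b=0$ and $(\adj b)x=0$ there. This means $x\in bM\ne M^*$, which is absurd. So (R3) holds.

Let $E$ be any resolvent, with generator $x$. Every $a\in E$ acts on the cyclic module $C$ as a scalar $\lambda$. Hence $\rho(a)x-\lambda x=bhx$ for some $h\in S$. By (R3), $a-\lambda\cdot1-\iota h$ lies in $\iota(S_x)$. So $(1,\iota)\colon\cO\oplus S\to E$ is surjective. It kills $(-\det b,\adj b)$ by Lemma \ref{lem:faithful}. It therefore induces an isomorphism of resolvents $E_0\simeq E$, and there can be no other. The bracket is surjective by Lemma \ref{lem:surj}(1).
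\end{proof}

\subsection{Forms with regular determinant}

\begin{prop}\label{prop:regular}
Suppose that $\det b$ is regular. Then resolvents of $b$ have no non-trivial automorphisms, and $E\mapsto A$ is a bijection from their isomorphism classes to the multiplications on $C$.
\end{prop}

\begin{proof}
We start with two local observations.

First, an endomorphism of $C$ is self-adjoint if and only if it lifts to a self-adjoint endomorphism of $M^*$. To see this, take any lift $a$. Self-adjointness on $C$ says that the alternating matrix $b^{-1}a-(b^{-1}a)^t$ has entries in $\cO$. If so, it equals $g-g^t$ for a matrix $g$ over $\cO$, and $a-bg$ is a self-adjoint lift. The converse is clear.

Second, the self-adjoint endomorphisms of $M^*$ which act as zero on $C$ are exactly the elements of $bS$.

Let $A$ be a multiplication. Let $E$ be the sheaf of self-adjoint endomorphisms of $M^*$ whose action on $C$ lies in $A$. Take for $\rho$ the inclusion, and put $\iota h=bh$ and $\nu(a,a')=b^{-1}[a,a']$. The bracket has entries in $\cO$ because $A$ is commutative. It is alternating because $(b^{-1}aa')^t=b^{-1}a'a$. Conditions (R1) and (R2) follow at once.

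Locally, choose a nowhere vanishing $x\in M^*$ which is a basis of $C$ over $A$. By the first observation, $Ex$ surjects onto $C$. It also contains $bSx=bM$. So $Ex=M^*$. If $a\in E$ kills $x$, then it acts as zero on $C$. Hence $a=bh$ with $h\in S$, and $hx=0$. This proves that the sequence in (R3) is exact, and so $E$ is locally free of rank six.

Conversely, let $E$ be a resolvent. Its algebra $A$ is a multiplication by Proposition \ref{prop:A}. By (R3), $\ker\rho$ lies in $\iota(S_x)$, where $\rho$ is injective because $b$ is. So $\rho$ is injective. Its image contains $bS$ and surjects onto $A$, so it is the sheaf constructed above. The maps $\iota$ and $\nu$ are then determined by (R1) and (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Theorem \ref{thm:sing}, a geometric fiber has at most one singular point exactly when the corank of $b$ is at most one. So (1) follows from Proposition \ref{prop:rank2}. The open set where $\det b$ is invertible is schematically dense exactly when $\det b$ is regular. So (2) follows from Proposition \ref{prop:regular} and Lemma \ref{lem:surj}(2).
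\end{proof}

\subsection{Forms over a field}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $K=\ker b$ and $r=\dim K$, so that $C=K^\vee$. To a $V_5$-scheme we attach its algebra $A$ and the non-degenerate form $b_1$ induced on $M/K$. A commutative $k$-algebra of dimension at most three is either Gorenstein or isomorphic to $A_0=k[u,v]/(u,v)^2$.

\emph{Existence.} Let $A$ be Gorenstein. Choose a linear form $\lambda$ on $A$ such that $b_2(a,a')=\lambda(aa')$ is non-degenerate. Over $k[t]$, the form $b_1\oplus tb_2$ has discriminant module $A^\vee$, and $A$ is a multiplication on it. Take the resolvent given by Proposition \ref{prop:regular} and put $t=0$. The bracket is surjective by Lemma \ref{lem:surj}(1), and the invariants are $(A,b_1)$.

For $A_0$, take the net \eqref{eq:nonnormal}, with $\nu_0,\nu_1$ defined over $k$ by the formulas of Lemma \ref{lem:pencil}. All its members vanish on $U_3=\ker(f\wedge g)$. So $Z_{\nu'}$ has a two-dimensional tangent space at $f\wedge g$, and its algebra is $A_0$.

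\emph{Uniqueness.} Let $E$ and $E'$ be resolvents with surjective brackets and the same invariants. Every automorphism of $K$ extends to an isometry of $b_1\oplus0$, and $C$ is free of rank one over $A$. After a similarity, we may therefore assume that $E$ and $E'$ are resolvents of the same form $b=b_1\oplus0$ with the same subalgebra $A\subset\End(C)$. By Remark \ref{rem:gen}, they have a common generator $x$. Extend it to a basis $x,x_1,x_2$ of $M^*$, and choose $a_i\in E$ with $\rho(a_i)x=x_i$.

A self-adjoint operator which acts as zero on $C$ has the block form
\[
\begin{pmatrix}p&q\\0&0\end{pmatrix}=b\begin{pmatrix}b_1^{-1}p&b_1^{-1}q\\(b_1^{-1}q)^t&0\end{pmatrix},
\]
with $b_1^{-1}p$ symmetric. So it lies in $bS$. Hence $\rho(E)=\rho'(E')$, and we can choose $a_i'\in E'$ with $\rho'(a_i')=\rho(a_i)$. Put
\[
\theta=\nu(a_1,a_2)-\nu'(a_1',a_2').
\]
Then $b\theta=0$, so $\theta\in\wedge^2K$.

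Suppose first that $\theta=0$. Define a linear isomorphism $\psi\colon E\to E'$ by $1\mapsto1$, $a_i\mapsto a_i'$ and $\iota h\mapsto\iota'h$ for $h\in S_x$. It respects $\rho$ and the bracket. By Lemma \ref{lem:faithful}, $\psi(\iota h)=\iota'h$ for all $h\in S$. So $\psi$ is an isomorphism of resolvents.

It remains to arrange that $\theta=0$. For $h\in\Gamma^2K$ and $a\in A$, put $\tau(h,a)=ha-a^th\in\wedge^2K$. We may replace $a_i'$ by $a_i'+\iota'h_i$ with $h_i\in\Gamma^2K$. This changes $\nu'(a_1',a_2')$ by
\begin{equation}\label{eq:change}
\tau(h_1,a_2)-\tau(h_2,a_1),
\end{equation}
where $a_i$ also denotes its image in $A$. Since $1,a_1,a_2$ span $A$, these changes fill out the span $\Lambda_0$ of all values of $\tau$.

Every element of $\wedge^2C$ is decomposable. A non-zero $y\wedge y'$ annihilates $\Lambda_0$ if and only if $(ay)y'=y(ay')$ in $\operatorname{Sym}^2C$ for all $a\in A$. This says that $A$ acts by scalars on the plane $\langle y,y'\rangle$. As $C\simeq A$, such a plane exists only for $A\simeq A_0$, and it is then the maximal ideal. So if $A\not\simeq A_0$, we have $\Lambda_0=\wedge^2K$ and we are done.

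If $A\simeq A_0$, then $b=0$ and $\Lambda_0$ has codimension one in $\Lambda$. The image of $\nu$ is $\Lambda_0+k\,\nu(a_1,a_2)$, so $\nu(a_1,a_2)\notin\Lambda_0$. The same holds for $\nu'$. Rescaling $L$ is a similarity of the zero form, and it replaces $(\iota',\nu')$ by $(c^{-1}\iota',c\nu')$ for any chosen $c\in k^\times$. A suitable $c$ gives $\theta\in\Lambda_0$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Here $r\ge2$. Take $E'=E$ in the preceding proof. The spaces $\Gamma^2(K\cap M_x)$ and $\wedge^2K$ both have dimension $r(r-1)/2>0$. So there are $h_1,h_2\in\Gamma^2(K\cap M_x)$, not both zero, for which \eqref{eq:change} vanishes. Since $\iota$ is injective on $S_x$, the map $\psi$ with $a_i\mapsto a_i+\iota h_i$ is a non-trivial automorphism of the resolvent.
\end{proof}

\section{Arithmetic applications}\label{sec:arith}

\subsection{Integral models}

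\begin{prop}\label{prop:models}
Let $R$ be a Dedekind domain with fraction field $F$.
\begin{enumerate}
\item Every ternary form over $R$ with non-zero determinant is the form of a $V_5$-scheme with geometrically normal fibers.
\item Every smooth $V_5$-scheme over $F$ extends to a $V_5$-scheme over $R$ whose geometric fibers are smooth or have a single node.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The module $C$ has finite length, so a multiplication can be chosen one prime at a time. Assume that $R$ is a discrete valuation ring with uniformizer $t$. Then $b$ is an orthogonal sum of blocks $t^n\beta$, with $\beta$ non-degenerate of rank one or two. On a block of rank one, take the algebra $R/t^n$. On a block of rank two, choose a symmetric matrix $h$ such that $\beta h$ is not scalar modulo $t$. The self-adjoint operator $\beta h$ has a cyclic vector, and we take the algebra it generates on $(R/t^n)^2$.

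The product $A$ of these algebras is a multiplication. The tangent spaces of its geometric fibers have dimension at most one. By Lemma \ref{lem:surj}(1), it defines a $V_5$-scheme. The fibers are Cohen--Macaulay, and their singular loci have dimension at most one by Theorem \ref{thm:sing}. So they are normal.

(2) A non-degenerate form of odd rank over a field is not alternating, so it can be diagonalized. Write the form as $\langle d_1,d_2,d_3\rangle$. Choose a fractional ideal $L$ such that, at every prime, at least two of the ideals $d_iL^{-1}$ have even valuation. Choose fractional ideals $\mathfrak a_i$ such that all valuations of $\mathfrak a_i^2d_iL^{-1}$ are $0$ or $1$. The $L$-valued form on $\mathfrak a_1\oplus\mathfrak a_2\oplus\mathfrak a_3$ has rank at least two at every prime. Now apply Theorem \ref{thm:simple}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Over $\Z$, two forms are similar if and only if they are isometric up to sign. Since $\det(-b)=-\det b$, a similarity class with non-zero determinant contains exactly one isometry class with positive determinant. The scheme $\P(M^*)$ is regular of dimension three and $A$ is Artinian. So $A$ is lci in our sense exactly when it is a locally complete intersection ring. The bijection is therefore Theorem \ref{thm:simple}(2).

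Every lattice occurs by Proposition \ref{prop:models}(1). There are finitely many lattices of given rank and non-zero determinant, and each has a finite discriminant group. This gives the finiteness. Finally, the discriminant group is cyclic exactly when $b$ has rank at least two modulo every prime, and then Theorem \ref{thm:simple}(1) applies.
\end{proof}

\subsection{Triples of quinary alternating forms}

Proposition \ref{prop:cov} attaches a form to every net. When its determinant is regular, we can drop admissibility altogether. This allows reducible and non-reduced fibers of $Y_\nu$.

\begin{thm}\label{thm:orbits}
Let $B$ be a scheme. The similarity classes of nets whose form has regular determinant are in bijection with the similarity classes of pairs $(b,E)$. Here $\det b$ is regular, and $E\subset\mathcal End(M^*)$ is a locally free subsheaf of rank six, consisting of self-adjoint operators, such that:
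\begin{enumerate}
\item $E\supset\cO\cdot\id+bS$ and $[E,E]\subset b\Lambda$;
\item locally, the determinant of the inclusion $bS\subset E$ is a unit times $\det b$.
\end{enumerate}
The net is $b^{-1}[\cdot,\cdot]$ on $E/\cO\cdot\id$.
\end{thm}

\begin{proof}
For a normalized net, consider the data \eqref{eq:E}. Through $\delta$, both $\det\iota$ and $\det b$ are sections of $\det M$. We claim that
\begin{equation}\label{eq:det}
\det\iota=\pm\det b.
\end{equation}
Both sides are universal polynomials over $\Z$. Their ratio is constant on the complex nets of constant rank four, since these are all isomorphic as normalized nets. Both are units for the net of the identity matrix over $\Z$. This proves the claim.

If $\det b$ is regular, then $\iota$ and $\rho\iota$ are injective, and $\det b$ kills $\coker\iota$. Hence $\rho$ is injective. Its image satisfies (1) and (2), and it determines the net.

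Conversely, let $(b,E)$ be given, with $b$ normalized. The section $\id$ of $E$ vanishes nowhere, so we obtain a net. Over the open set $B^\circ$ where $b$ is non-degenerate, $E=bS$ is the resolvent of Example \ref{ex:smooth}. There Lemma \ref{lem:delta} provides a normalization $\delta$, and \eqref{eq:det} holds. By (2), $\delta$ extends to an isomorphism over $B$. The identities $\bar\iota=\pf$ and \eqref{eq:cov} hold on the schematically dense set $B^\circ$, hence on $B$. So $(b,E)$ is the pair attached to this net.
\end{proof}

For $B=\Spec\Z$, this parametrizes the orbits of $\GL_3(\Z)\times\GL_5(\Z)$ on $\Z^3\otimes\wedge^2\Z^5$ on which the invariant $\det b$, of degree fifteen, is non-zero. It is a counterpart for triples of the parametrization of quadruples in \cite{Bha08}. For the non-degenerate orbits over fields, see \cite{BGW,Pal}.

\section{Remarks on cones}\label{sec:cones}

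It remains to show that cones must be excluded.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Consider the affine space over $\Z$ of linear maps $\Phi$ as in \eqref{eq:Phi}. Where the Pfaffians have codimension three they define a flat family. So the maps that define a member of $\mathcal U$ form an open subscheme. It meets the locus of non-injective maps, because $\mathcal U$ contains a cone. That locus is irreducible and dominates $\Spec\Z$, so we may work over $\C$. Let $B$ be the resulting open subset of $\Hom(\C^7,\wedge^2\C^5)$, and let $T\subset B$ be the non-injective locus. It is non-empty of codimension four.

Let $\mathcal N$ be the cokernel of $\Phi\colon\cO_B^7\to\cO_B^{10}$. It has depth at least three along $T$, so it is the direct image of its restriction to $B\setminus T$. It is not locally free along $T$, where its fibers have dimension at least four. Hence $\mathcal N|_{B\setminus T}$ does not extend to a locally free sheaf on $B$. Over $B\setminus T$ we have a $V_5$-scheme $Y$, with form $(M,b)$ and $M^\vee\simeq\mathcal N$. All line bundles on open subsets of $B$ are trivial. So neither $M$ nor $M^*$ extends to a locally free sheaf on $B$.

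Suppose that a morphism as in the statement exists. It gives a locally free sheaf $M'$ on $B$, identified with $M$ outside $T$ and the divisor $\Delta=V(\det b)$. If $\Delta$ is empty, this is already a contradiction.

Otherwise $\Delta$ is irreducible, because the nets having a member of rank two form an irreducible variety. By Theorem \ref{thm:simple}(1), the form $\langle1,1,t\rangle$ over $\C[t]$ comes from a family of admissible nets. So at the general point of $\Delta$, the function $\det b$ vanishes to order one and $b$ has rank two. Let $R$ be the strict henselization of $B$ at the generic point of $\Delta$. Then $b_R=\langle1,1,t\rangle$ in a basis $e_1,e_2,e_3$, for a uniformizer $t$.

By Theorem \ref{thm:simple}(1), every isometry of $b_R$ comes from an automorphism of $Y_R$. It therefore preserves the lattice $M'_R$ up to a scalar. Its determinant is $\pm1$, so it preserves $M'_R$ itself. The reflections in the $e_i$ show that $M'_R=\bigoplus t^{n_i}Re_i$. Exchanging $e_1$ and $e_2$ gives $n_1=n_2$, and after scaling both are zero. The reflection in $e_1+e_3$ acts by
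\[
e_1\mapsto e_1-\frac{2}{1+t}(e_1+e_3),\qquad e_3\mapsto e_3-\frac{2t}{1+t}(e_1+e_3).
\]
This forces $-1\le n_3\le0$. So $M'_R$ is a multiple of $M_R$ or of its dual lattice $M_R^*$.

Thus $M'$ is isomorphic to $M$ or to $M^*$ in codimension one, and hence on all of $B\setminus T$. This is a contradiction.
\end{proof}

\end{document}
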